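# A cone form of refined similarity for near-wall turbulence

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

The quadratic form of refined similarity, $S_p\propto\langle\epsilon_\ell^{p/2}\rangle S_2^{p/2}$, is an empirical law for the shear dominated range. This paper proves a more general law and determines when the quadratic one follows from it. The setting is an eddy-viscosity model of a no-slip wall layer, forced by attached eddies whose amplitudes may be intermittent, mutually dependent and functions of the past flow. For every $p\ge2$, the structure function $S_p$ is bounded above and below by the moment of order $p/2$ of the dissipation accumulated in a cone above the probe. The constants are independent of the Reynolds number, the separation and the wall distance, from the buffer layer upward. The result covers both the full dissipation of the model and its one-dimensional surrogate. For eddy amplitudes growing as (size)$^H$ and modulated with multifractal exponents $\tau$, the quadratic law holds if and only if $pH+\tau(p/2)>0$. In particular it fails in an intermittent logarithmic range, where the cone law remains valid.

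## 2. Introduction

In homogeneous isotropic turbulence, the refined similarity hypothesis of Kolmogorov and Oboukhov [1] ties the cube of a velocity increment to the locally averaged dissipation. Rigorous results of this kind are one-sided: they control the dissipation by the regularity of the velocity [2].

Near a wall, Benzi et al. [3] proposed to replace the cube by the square at separations above the shear scale $L_s$. Jacob, Olivieri and Casciola [4] supported this proposal with hot-wire data at three wall distances, for orders up to six. They found the classical law below $L_s$ and the quadratic law above it. Related work confirmed the double scaling in homogeneous shear [5], interpolated between the two laws [6], and obtained power laws in the separation above $L_s$ [7]. To my knowledge, the quadratic law has not been derived from an equation of motion, nor has its range of validity been established.

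The question matters because, at high Reynolds number, the structure functions of this range are found to grow logarithmically [8, 9]. This is usually explained by Townsend's attached eddies [10], taken to be independent and identically distributed [11]. Mouri [12] included the dissipation in that picture by assigning a prescribed dissipation field to each eddy.

The present paper computes both the increments and the dissipation from the solution of a model momentum equation, with no assumption that the eddy amplitudes are independent or identically distributed. The outcome, in dimensional form, is

$$
S_p(\ell,y)\ \asymp\ \Big\langle\Big(\frac1{u_\tau}\int_y^\ell \frac{U(y)^2}{U(h)^2}\,\epsilon_h\,dh\Big)^{p/2}\Big\rangle ,\qquad p\ge 2. \tag{1}
$$

Here $U$ is the mean velocity, $\epsilon_h$ is the dissipation averaged over a box of size $h$ at height $h$ above the probe, and the integral stands for a dyadic sum. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

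Several ingredients are borrowed. Stochastically forced eddy-viscosity equations are standard in wall turbulence [13], and the transport operator used here is that of Chatwin [14]. Stochastic integrals with a random amplitude representing the dissipation were introduced in turbulence by Barndorff-Nielsen and Schmiegel, see [15]. The weakening of the near-wall footprint of tall eddies is discussed in [16]. The form of (1) is modelled on the area-integral theorem for harmonic functions [17]. The new results are the law (1) and the exact threshold for the quadratic law.

Section 3 describes the model and section 4 states the similarity laws. Section 5 contains the derivation and its consequences for intermittency. Section 6 discusses the scope of the results.

## 3. Global features of the model

Velocities are measured in units of $u_\tau$ and lengths in units of $\nu/(\kappa u_\tau)$, where $\kappa$ is the von Kármán constant. The wall is placed at $y=1$, so that $y^+=(y-1)/\kappa$. The sum of the molecular and eddy viscosities is then $\kappa y$, and the constant-stress profile is $U(y)=\kappa^{-1}\ln y$. The streamwise fluctuation obeys

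$$
\partial_tu+U(y)\,\partial_xu-\nabla\cdot(\kappa y\nabla u)=f,\qquad u|_{y=1}=0. \tag{2}
$$

The source $f$ represents lift-up, pressure and the part of the nonlinear term not captured by the eddy viscosity. The dissipation and its surrogate are

$$
\epsilon=\kappa y|\nabla u|^2,\qquad \epsilon'=\kappa y(\partial_xu)^2 .
$$

Both include the transfer to unresolved scales.

Eddies have heights $h_j=2^j$, $j\ge1$, and travel at speeds $U_j=U(h_j)$. Write $\xi=(x,z,t)$ and $T_j\xi=h_j(x+U_jt,\,z,\,t)$. The source is

$$
f(\xi,y)=\sum_j h_j^{-5/2}\int\phi\big(T_j^{-1}(\xi-\xi'),\,y/h_j\big)\,\sigma_j(\xi')\,W_j(d\xi').
$$

The ingredients are as follows.

* The shape $\phi(\xi,\eta)$ is either $\psi$ or $\partial_z\psi$. Here $\psi\ge0$ is smooth, not identically zero, and supported in $|x|,|z|\le1$, $0\le t\le1$, $1\le\eta\le2$. The second choice mimics the lift-up by a streamwise roll.
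* The $W_j$ are independent space-time white noises for a common filtration, and the integrals are Itô–Walsh integrals [18].
* The amplitudes $\sigma_j$ are predictable, have finite moments of the order $p$ considered, and are jointly homogeneous in $\xi$ with the noises.
* Only finitely many $\sigma_j$ are nonzero. Their number, which measures the Reynolds number, enters none of the constants.

The amplitudes may depend on each other and on the past of $u$, so nonlinear feedback is allowed. The essential restriction is that, given the past, each new eddy has zero mean.

The stationary velocity field is

$$
u(\xi,y)=\sum_j h_j^{-3/2}\int G_j\big(T_j^{-1}(\xi-\xi'),\,y/h_j\big)\,\sigma_j(\xi')\,W_j(d\xi'). \tag{3}
$$

Since $U(y)=U_j+U(y/h_j)$, the response $G_j(\xi,\eta)$ is the bounded solution of

$$
\partial_tG+U(\eta)\partial_xG-\nabla\cdot(\kappa\eta\nabla G)=\phi \quad\text{for }\eta>\eta_0:=1/h_j, \tag{4}
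$$

with $G=0$ at $\eta=\eta_0$ and for $t\le0$.

The region of $\xi$ swept by an eddy of level $n\ge0$ is the box

$$
B_n=\{\,|z|\le2^n,\ |t|\le2^n,\ |x-U_nt|\le2U_12^n\,\},\qquad U_n=nU_1.
$$

Directly from the definition,

$$
B_n\subset B_{n+1},\qquad B_n+B_n\subset B_{n+2},\qquad T_jB_n=B_{j+n},\qquad |B_{n+1}|=8|B_n|.
$$

Also, $B_n$ contains a ball of radius $c\,2^n/(1+n)$ about the origin. The moving average of a field $m(\xi)$ over $B_n$ is denoted by $[m]_n$.

Throughout, $q=p/2\ge1$ and $\|X\|_q=\langle|X|^q\rangle^{1/q}$. The letters $c,C$ denote positive constants.

## 4. Similarity laws for the shear dominated range

### 4.1 Structure functions

Let $S_p(\ell,y)=\langle|u(x+\ell,y,z,t)-u(x,y,z,t)|^p\rangle$. The quadratic law of [3, 4] reads

$$
\frac{S_p}{S_2^{\,q}}\ \asymp\ \frac{\langle\epsilon_\ell^{\,q}\rangle}{\langle\epsilon\rangle^q}, \tag{5}
$$

where $\epsilon_\ell$ is an average over a length $\ell$ at the probe. It is subject to an elementary restriction that involves no model.

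**Proposition.** *Consider a family of homogeneous signals with ranges $\ell_1\le\ell\le\ell_2$ and $\ell_2/\ell_1\to\infty$. Suppose that on these ranges, with uniform constants, (5) holds and*

$$
S_2(\ell)\le C(\ell/\ell_1)^{2H}S_2(\ell_1),\qquad \langle\epsilon_\ell^q\rangle\le C(\ell/\ell_1)^{\tau(q)}\langle\epsilon_{\ell_1}^q\rangle ,
$$

*with $0<S_p(\ell_1)<\infty$. Then $pH+\tau(q)\ge0$.*

*Proof.* By the triangle inequality and homogeneity,

$$
S_p(\ell_1)^{1/p}\le S_p(\ell_2-\ell_1)^{1/p}+S_p(\ell_2)^{1/p}.
$$

The hypotheses bound the right side by $C(\ell_2/\ell_1)^{(pH+\tau(q))/p}S_p(\ell_1)^{1/p}$. A negative exponent would give a contradiction. ∎

If $S_2$ grows logarithmically, every $H>0$ is admissible, so $\tau(q)<0$ is excluded. Thus (5), a logarithmic $S_2$ and a multifractal dissipation cannot coexist over arbitrarily long ranges. This does not contradict the data of [4], whose range is short. It shows that a different law is needed at high Reynolds number.

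### 4.2 Refined similarity on a cone

Place the probe at $x=z=0$ and height $y\ge2$, that is, $y^+\ge1/\kappa$. Take $\ell\ge2y$ and set

$$
J=\{j:\ y\le h_j\le\ell\}=\{j_0,\dots,j_1\},\qquad d_j=\operatorname{dist}(j,J),\qquad \omega_j=\min\{1,\,U(y)/U_j\}^2 .
$$

The weights $\omega_j$ are nonincreasing, and $\omega_{j_0}\ge1/4$.

The cone is the union of the boxes $Q_i=\{|x|,|z|\le h_i/2,\ h_i\le y'\le2h_i\}$ with $i\in J$. Let $\epsilon_i$ be the instantaneous average of either $\epsilon$ or $\epsilon'$ with respect to any fixed probability measure on $Q_i$. Volume averages and averages along a streamwise segment are both allowed. Define

$$
A=\sum_{i\in J}\omega_i h_i\epsilon_i,\qquad N=\Big\|\sum_{j\in J}\omega_j[\sigma_j^2]_j\Big\|_q,\qquad \mu_j=\big\|[\sigma_j^2]_j\big\|_q .
$$

**Theorem.** *Let $p=2q\ge2$. Assume*

$$
\omega_j\mu_j\le\Lambda\,2^{d_j}N\qquad\text{for all }j\notin J. \tag{6}
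$$

*If $A$ is built from $\epsilon$ rather than $\epsilon'$, assume also that $\mu_j\le\Lambda N$ for $j>j_1$. Then*

$$
S_p(\ell,y)\ \asymp\ N^q\ \asymp\ \langle A^q\rangle , \tag{7}
$$

*with constants depending only on $p,\kappa,\phi,\Lambda$. Without either assumption,*

$$
S_p^{1/q}\le C\Big(\|A\|_q+\sum_{j\notin J}4^{-d_j}\omega_jh_j\|\epsilon_j\|_q\Big). \tag{8}
$$

The assumptions only prevent eddies outside the range $[y,\ell]$ from overwhelming those inside it. Condition (6) holds whenever consecutive $\mu_j$ differ by at most a factor of two, up to a top level above $j_1$. The additional condition holds whenever $\mu_j$ is nonincreasing.

## 5. Derivation of the refined similarity law

### 5.1 Response to a single eddy

Fix $j$ and write $G=G_j$. Set

$$
\rho=1+\eta+|\xi|,\qquad \chi(\eta)=\min\Big\{1,\ \frac{\ln(\eta/\eta_0)}{\ln(1/\eta_0)}\Big\}.
$$

**Lemma 1.** *The following bounds hold for $\eta\ge2\eta_0$, with constants independent of $j$.*

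*(a) $|G|\le C\chi\rho^{-11/4}$ and $|\partial_xG|+|\partial_zG|\le C\chi\rho^{-15/4}$.*

*(b) $\eta|\partial_\eta G|\le C(j^{-1}+\eta^{7/8})\rho^{-11/4}$ for $\eta\le1$, and $\eta|\partial_\eta G|\le C\rho^{-11/4}$ for $\eta\ge1$.*

*(c) There is $R$ such that, for $\eta\le2$ and $\lambda\ge1$,*

$$
\int_{|\xi|\le R}|G(\xi+\lambda e_x,\eta)-G(\xi,\eta)|^2d\xi\ge c\chi^2,\qquad \int_{|\xi|\le R}(\partial_xG)^2d\xi\ge c\chi^2 .
$$

*Proof. Step 1: decay.* By Duhamel's formula, $G(t)=\int_0^tP_s\phi(t-s)\,ds$, where

$$
P_sg(x,\eta,z)=\mathbb E\big[g(x+X_s,Y_s,z+Z_s);\ Y>\eta_0\text{ on }[0,s]\big].
$$

Here $Y_s=\frac\kappa2|\mathbf r_s|^2$, with $\mathbf r$ a planar Brownian motion and $Y_0=\eta$. This process has generator $\kappa\partial_\eta\eta\partial_\eta$. Given $Y$, the displacements $X_s,Z_s$ are independent Gaussians of variance $2\kappa\int_0^sY$, with means $-\int_0^sU(Y)$ and $0$.

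Let $g$ be smooth with the spatial support prescribed for $\phi$. Let $\partial^m$, $m=0,1$, denote a wall-parallel derivative of order $m$. After a Fourier transform in $(x,z)$, the displacements give a phase times $\exp(-\kappa|k|^2\int_0^sY)$. Discard the phase and the survival condition. With $\Omega=\kappa|k|$, Mehler's formula gives

$$
\mathbb E\Big[e^{-\kappa|k|^2\int_0^sY};\ \mathbf r_s\in d\mathbf r\Big]\le\frac{\Omega}{2\pi\sinh\Omega s}\,e^{-|\mathbf r-\mathbf r_0|^2/2s}\,d\mathbf r .
$$

Multiplying by $|k|^m$ and integrating over $k$ yields $|\partial^mP_sg|\le Cs^{-3-m}$, with an additional factor $e^{-c\eta/s}$ when $\eta\ge8$. Moreover, $\partial^mP_sg=P_s\partial^mg$ is bounded. Hence, with $r=2+s+\eta$,

$$
|\partial^mP_sg|\le Cr^{-3-m}. \tag{9}
$$

Next, $\|Y_s\|_n\le C_nr$ for every $n$. The density of $\mathbf r_s$ is at most $1/(2\pi s)$, so $\mathbb P(Y_s<v)\le v/(\kappa s)$. Therefore $\|\ln Y_s\|_n\le C_n(\ln r+|\ln s|)$, and $\|X_s\|_n+\|Z_s\|_n\le C_nr\ln r$. By Markov's inequality, for $|x|+|z|\ge4$,

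$$
|\partial^mP_sg|\le C_n\Big(\frac{r\ln r}{|x|+|z|}\Big)^n . \tag{10}
$$

Fix $0<a<3$. Use (9) where $r\ge(r+|x|+|z|)^{(a+m)/(3+m)}$, and (10) with $n$ large elsewhere. Only $|t-s|\le1$ contributes to $G$, so

$$
|\partial^mG|\le C_a\,\rho^{-a-m}\qquad(\eta\ge\eta_0). \tag{11}
$$

The same bound holds with $G$ replaced by any of its derivatives in $x,z,t$, since these solve (4) with a differentiated source. This proves (a) for $\eta\ge1$.

*Step 2: the wall.* Let $g=\partial^mG$ and $\Phi=(1+|\xi|)^{-11/4-m}$. For $\eta\le8$, equations (4) and (11) give $|\partial_\eta(\eta\partial_\eta g)|\le C(1+|\ln\eta|)\Phi$. Integrating twice from the wall, where $g=0$,

$$
\eta\partial_\eta g=c_0(\xi)+O\big(\eta(1+|\ln\eta|)\Phi\big),\qquad g=c_0(\xi)\ln\frac\eta{\eta_0}+O\big(\eta(1+|\ln\eta|)\Phi\big).
$$

Taking $\eta=1$ and using (11) shows that $|c_0|\le C\Phi/j$. On $[2\eta_0,1]$ we have $\chi\ge\ln2/(\ln2+|\ln\eta|)$, so $\eta(1+|\ln\eta|)\le C\chi$. This completes (a) and proves (b) for $\eta\le8$.

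For $\eta\ge8$, use the change of variables

$$
(X,Y,Z,T)\mapsto\big(x+\eta(X+U(\eta)T),\ \eta Y,\ z+\eta Z,\ t+\eta T\big),
$$

which preserves the unforced equation. The cylinder $|X|,|Z|,|Y-1|\le\frac12$, $-1\le T\le0$ meets neither the source nor the wall. The interior gradient estimate for parabolic equations with smooth coefficients bounds $\eta|\nabla G|$ by $C\sup|G|$ over this cylinder. On the cylinder, the local value $\rho'$ of $\rho$ satisfies $\rho\le C\rho'\ln(2\rho')$. Hence (11) with $a>11/4$ gives the rest of (b).

*Step 3: the lower bound.* First let $\phi=\psi$, so that $G\ge0$. The function $F(\eta)=\int e^{-t}G\,d\xi$ satisfies

$$
F-\kappa(\eta F')'=\int e^{-t}\psi\,d\xi,\qquad F(\eta_0)=0 .
$$

By the probabilistic formula, $F$ is positive and increases as $\eta_0$ decreases. Comparison with $\eta_0=1/2$ gives $F\ge c$ on $[1,2]$.

On $[\eta_0,1]$ the source vanishes. There $F$ is a multiple of $I(\eta)\int_{\eta_0}^\eta ds/(sI(s)^2)$, where $I(\eta)=I_0(2\sqrt{\eta/\kappa})$ is a modified Bessel function and $1\le I\le C$. It follows that $F\ge c\chi$ on $[2\eta_0,2]$.

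By (a), at least half of this lower bound comes from a fixed ball $D=\{|\xi|\le R_1\}$. Cauchy–Schwarz then gives $\|G\|_{L^2(D)}\ge c\chi$. By (a) again, $R_1$ can be enlarged so that

$$
\|G\|_{L^2(D^c)}\le\tfrac12\|G\|_{L^2(D)} .
$$

Let $e$ be $e_x$ or $e_z$, write $\Delta G(\xi)=G(\xi+\lambda e)-G(\xi)$, and set $n=\lceil2R_1/\lambda\rceil\le2R_1+1$. Then

$$
G(\xi)=G(\xi+n\lambda e)-\sum_{k=0}^{n-1}\Delta G(\xi+k\lambda e).
$$

The ball $D+n\lambda e$ does not overlap $D$, while $D+k\lambda e\subset3D$ for $k<n$. Taking norms on $D$ gives $\|\Delta G\|_{L^2(3D)}\ge c\chi$. For $\lambda=1$, the increment $\Delta G$ is an average of translates of $\partial_eG$, so $\partial_eG$ obeys the same lower bound on a slightly larger ball. The choice $e=e_x$ proves (c) for $\phi=\psi$.

The choice $e=e_z$ shows that the response to $\partial_z\psi$ also has norm at least $c\chi$ on a fixed ball. That response satisfies (a), so the telescoping argument applies to it as well. ∎

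### 5.2 Averages over the eddy boxes

The maximal ergodic theorem for increasing families of bounded convex sets [19] states that

$$
\big\|\sup_n[g]_n\big\|_s\le C_s\|g\|_s,\qquad 1<s<\infty,
$$

for every homogeneous field $g\ge0$. It has the following consequence, a form of Stein's inequality [20]. For finitely many jointly homogeneous $m_j\ge0$ and arbitrary levels $n_j$,

$$
\Big\|\sum_j[m_j]_{n_j}\Big\|_q\le C_q\Big\|\sum_jm_j\Big\|_q . \tag{12}
$$

For $q=1$ the two norms are equal. For $q>1$, call the left sum $\Sigma$. By homogeneity and the symmetry of the boxes,

$$
\langle\Sigma^q\rangle=\sum_j\big\langle m_j[\Sigma^{q-1}]_{n_j}\big\rangle\le\Big\langle\sup_n[\Sigma^{q-1}]_n\sum_jm_j\Big\rangle .
$$

Hölder's inequality and the maximal theorem now give (12).

Write $k^{(j)}=h_j^{-3}\,k\circ T_j^{-1}$ and $w(\xi)=(1+|\xi|)^{-7/2}$.

**Lemma 2.** *For finitely many jointly homogeneous $m_j\ge0$:*

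*(a) $\big\|\sum_jw^{(j)}*m_j\big\|_q\le C\big\|\sum_j[m_j]_j\big\|_q$.*

*(b) If $k_j\ge0$ and $\int_{|\xi|\le R}k_j\ge1$ for each $j$, then $\big\|\sum_j[m_j]_j\big\|_q\le C_R\big\|\sum_jk_j^{(j)}*m_j\big\|_q$.*

*Proof.* (a) Outside $B_{n-1}$ we have $|\xi|\ge c2^n/(1+n)$. Hence

$$
w\le\sum_{n\ge0}c_n\frac{\mathbf 1_{B_n}}{|B_n|},\qquad c_n=C(1+n)^{7/2}2^{-n/2},
$$

and so $w^{(j)}*m_j\le\sum_nc_n[m_j]_{j+n}$. Since $B_{j+n}+B_j\subset B_{j+n+2}$,

$$
[m_j]_{j+n}\le64\,\big[[m_j]_j\big]_{j+n+2}.
$$

Apply (12) for each $n$ and sum over $n$.

(b) Choose $n$ so that $B_n$ contains the ball of radius $R$. The same inclusion gives $\mathbf 1_{B_{j+n+2}}*k_j^{(j)}\ge1$ on $B_j$. Thus

$$
[m_j]_j\le8^{n+2}\,\big[k_j^{(j)}*m_j\big]_{j+n+2},
$$

and (12) concludes the proof. ∎

### 5.3 Refined similarity and dissipation

Let $\mathcal F_j$ be deterministic kernels with values in a Hilbert space. For $p\ge2$, the Burkholder–Davis–Gundy inequalities [21], combined with Doob's inequality, give

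$$
\Big\langle\Big|\sum_j\int \mathcal F_j\sigma_j\,dW_j\Big|^p\Big\rangle\asymp\Big\langle\Big(\sum_j\int|\mathcal F_j|^2\sigma_j^2\,d\xi\Big)^{q}\Big\rangle . \tag{13}
$$

The constants depend only on $p$. Predictability of the amplitudes suffices here, and independence is not required.

*The increments.* Put $\eta_j=y/h_j$ and $\lambda_j=\ell/h_j$. For $G_j$ we have $\chi(\eta_j)^2=\omega_j$. By (3) and (13),

$$
S_p^{1/q}\asymp\Big\|\sum_jK_j^{(j)}*\sigma_j^2\Big\|_q,\qquad K_j(\xi)=|G_j(\xi+\lambda_je_x,\eta_j)-G_j(\xi,\eta_j)|^2 .
$$

For $j\in J$ we have $\eta_j\le1\le\lambda_j$, so Lemma 1(c) applies. Dropping the other levels and using Lemma 2(b) with $m_j=\omega_j\sigma_j^2$ gives

$$
S_p^{1/q}\ge cN. \tag{14}
$$

For the upper bound, consider first $j\le j_1$. Bound $K_j$ by twice the sum of the two squares. The physical shift is $\ell$ at every level, so by homogeneity the shifted and unshifted sums have the same norm. Lemma 1(a) gives

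$$
G_j^2\le C\omega_j(1+\eta_j)^{-2}w\le C4^{-d_j}\omega_jw .
$$

For $j>j_1$ we have $\lambda_j\le2^{1-d_j}\le1$, and the bound on $\partial_xG_j$ gives $K_j\le C4^{-d_j}\omega_jw$. Now apply Lemma 2(a) to the levels in $J$ together, and to each other level separately:

$$
S_p^{1/q}\le C\Big(N+\sum_{j\notin J}4^{-d_j}\omega_j\mu_j\Big). \tag{15}
$$

*The dissipation.* The quantity $A$ is the squared norm of $\partial_xu$, or of $\nabla u$, in a weighted $L^2$ space on the cone. Hence (13) gives

$$
\|A\|_q\asymp\Big\|\sum_j\sum_{i\in J}\omega_iL_{ij}^{(j)}*\sigma_j^2\Big\|_q .
$$

Up to constant factors, $L_{ij}(\xi)$ is an average of $\eta^2(\partial_xG_j)^2$, or of $\eta^2|\nabla G_j|^2$, evaluated at $(\xi+\xi_0,\eta)$. The average runs over $2^{i-j}\le\eta\le2^{i-j+1}$ and wall-parallel offsets $|\xi_0|\le\eta$. Such offsets change $\rho$ by at most a factor of two.

For a lower bound, keep only $i=j$ and the $x$ derivative. Then $1\le\eta\le2$ and $\chi=1$. Lemmas 1(c) and 2(b) give

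$$
\|A\|_q\ge cN,\qquad h_j\|\epsilon_j\|_q\ge c\mu_j\quad\text{for every }j. \tag{16}
$$

Together with (15), this proves (8).

For the upper bound, note that $\chi\le2i/j$ on $Q_i$. By Lemma 1(a), the wall-parallel derivatives contribute to $L_{ij}$ at most

$$
C\min\{1,i/j\}^2\,4^{-|i-j|}\,w . \tag{17}
$$

For $i\in J$ we have $\omega_i\min\{1,i/j\}^2\le\omega_j$. Their contribution to $\sum_{i\in J}\omega_iL_{ij}$ is therefore at most $C4^{-d_j}\omega_jw$.

By Lemma 1(b), the wall-normal derivative contributes to $L_{ij}$ at most

$$
C4^{-(i-j)}w\quad(i\ge j),\qquad C\big(2^{-7(j-i)/4}+j^{-2}\big)w\quad(i<j).
$$

For $i\in J$ and $i<j$ we have $\omega_i/\omega_j=(j/i)^2\le(1+j-i)^2$. The geometric terms thus contribute at most $C2^{-3d_j/2}\omega_jw$ to $\sum_{i\in J}\omega_iL_{ij}$.

The remaining term is $j^{-2}\sum_{i\in J,\,i<j}\omega_i$. For $j\in J$ it is at most $C\omega_j$, because $\sum_{i\in J}\omega_i\le C\log_2y$ and $\omega_j=(\log_2y)^2/j^2$. For $j>j_1$ it is at most $j_1/j^2$, and these numbers sum to at most one. Lemma 2(a) now gives

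$$
\|A\|_q\le C\Big(N+\sum_{j\notin J}2^{-3d_j/2}\omega_j\mu_j+\sup_{j>j_1}\mu_j\Big), \tag{18}
$$

where the last term is absent for the surrogate.

Under the hypotheses of the Theorem, the right sides of (15) and (18) are at most $CN$. With (14) and (16), this proves (7). ∎

### 5.4 Near-wall intermittency and the quadratic law

The Theorem first gives the generalized logarithmic law of [9, 11], up to constant factors and without independence.

**Corollary 1.** *If $\mu_j\le\Lambda$ for all $j$ and $\langle\sigma_j^2\rangle\ge1/\Lambda$ for $j\in J$, then $S_p^{2/p}\asymp\ln(\ell/y)$ for $2y\le\ell\le y^2$.*

*Proof.* In this range $1/4\le\omega_j\le1$ on $J$. The inequalities of Jensen and Minkowski give $|J|/(4\Lambda)\le N\le\Lambda|J|$. In particular (6) holds, with $4\Lambda^2$ in place of $\Lambda$. Finally, $|J|\asymp\ln(\ell/y)$. ∎

Now consider multifractal amplitudes in a layer of thickness $\delta$. Let $M(x)\ge0$ be a homogeneous process of unit mean. Suppose that its averages $M_r$ over a length $r$ satisfy, for some $q>1$,

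$$
\langle M_r^q\rangle\asymp(r/\delta)^{\tau(q)}\quad(1\le r\le\delta),\qquad \tau(q)=-\beta q,\quad 0<\beta\le1 .
$$

Let the $M_j$ be independent copies of $M$, independent of the noises, and set

$$
\sigma_j^2=h_j^{2H}M_j(x-U_jt)\quad\text{for }h_j\le\delta,\qquad 0\le H\le\tfrac12 ,
$$

with $\sigma_j=0$ for larger $j$. Let $\epsilon'_\ell$ be the surrogate averaged over a length $\ell$ along the line of the probe, as in the experiment [4]. The compensated ratio that tests (5) is

$$
\mathcal R=\frac{S_p/S_2^{\,q}}{\langle\epsilon_\ell'^{\,q}\rangle/\langle\epsilon'\rangle^q}.
$$

**Corollary 2.** *Let $y\ge2$ and $2y\le\ell\le\delta$. Then $\langle\epsilon_\ell'^{\,q}\rangle/\langle\epsilon'\rangle^q\asymp(\ell/\delta)^{\tau(q)}$, and:*

1. *If $pH+\tau(q)>0$, then $\mathcal R\asymp1$ and $S_p\asymp\big(U(y)/U(\ell)\big)^p\,\ell^{\,pH}(\ell/\delta)^{\tau(q)}$.*
2. *If $pH+\tau(q)=0$, then $\mathcal R\ge c\ln(\ell/y)$.*
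3. *If $pH+\tau(q)<0$, then $\mathcal R\ge c\,(\ell/y)^{|pH+\tau(q)|}\big/\ln^q(\ell/y)$.*

*The cone law (7) for the surrogate holds in all three cases. All constants are independent of $y$, $\ell$ and $\delta$.*

*Proof.* Choose $i$ with $h_i\le y<2h_i$. Apply (13) to $y\epsilon'_\ell$. The kernels obey (17), and convolution commutes with the line average. Minkowski's inequality gives

$$
\|y\epsilon'_\ell\|_q\le C\sum_j4^{-|i-j|}h_j^{2H}\|M_\ell\|_q\le Cy^{2H}\|M_\ell\|_q .
$$

Conversely, keep only the level $j=i$ and use Lemmas 1(c) and 2(b). This bounds $\|y\epsilon'_\ell\|_q$ below by $cy^{2H}$ times the norm of $M$ averaged successively over the lengths $\ell$ and $4U_1h_i\le C\ell$. That double average is pointwise at least $cM_\ell$. Hence $\|y\epsilon'_\ell\|_q\asymp y^{2H}\|M_\ell\|_q$. The same argument at order one gives $\langle y\epsilon'\rangle\asymp y^{2H}$, and the first claim follows.

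Next, $[\sigma_j^2]_j$ is $h_j^{2H}$ times an average of $M_j$ over the length $4U_1h_j$. Thus $\mu_j\asymp h_j^{2H}(\delta/h_j)^\beta$ for $h_j\le\delta$. Since $|2H-\beta|\le1$ and $2H\le1$, condition (6) holds both at order $q$ and at order one. Write $N_q$ and $N_1$ for the corresponding values of $N$. The Theorem gives

$$
\mathcal R^{1/q}\asymp\frac{N_q}{N_1}\Big(\frac\ell\delta\Big)^\beta,\qquad N_1=\sum_{j\in J}\omega_jh_j^{2H}.
$$

Because all the summands in $N_q$ are nonnegative,

$$
\Big(\sum_{j\in J}(\omega_j\mu_j)^q\Big)^{1/q}\le N_q\le\sum_{j\in J}\omega_j\mu_j .
$$

On $J$ we also have $1\le\omega_j/\omega_{j_1}\le(1+j_1-j)^2$. There are three cases.

* If $2H>\beta$, the sums are dominated by their last terms. Then $N_1\asymp\omega_{j_1}\ell^{2H}$ and $N_q\asymp\omega_{j_1}\ell^{2H}(\delta/\ell)^\beta$.
* If $2H=\beta$, then $N_1\asymp\omega_{j_1}\ell^\beta$ and $N_q\ge c\,\omega_{j_1}|J|^{1/q}\delta^\beta$.
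* If $2H<\beta$, the first term gives $N_q\ge cy^{2H}(\delta/y)^\beta$, while $N_1\le|J|\ell^{2H}$.

Since $pH+\tau(q)=q(2H-\beta)$, these are the three statements. ∎

The condition found for arbitrary signals in the Proposition is therefore sharp up to its endpoint, and in this family the endpoint itself fails.

As an illustration, take the She–Lévêque exponents $\tau(q)=-\frac23q+2(1-(2/3)^q)$ [22], and choose $H\approx0.363$ so that $S_3$ has exponent one. Then $\beta<2/3<2H$, so case 1 applies at every order $p>2$. Apart from the logarithmic factor, the exponents for $p=2,\dots,6$ are $0.73,\ 1,\ 1.23,\ 1.42,\ 1.58$. The values reported in [7] are $0.72,\ 1.00,\ 1.23,\ 1.42,\ 1.58$. This way of obtaining exponents from (5) is due to [5], and $H$ is an input. What Corollary 2 adds is a proof of (5) for these parameters.

With the same $\tau$ and $H=0$, the second-order structure function is logarithmic for $\ell\le y^2$. Case 3 then applies, and (5) fails at every order $p>2$.

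## 6. Concluding remarks

In the model (2), a velocity increment above the shear scale is governed by the dissipation at all heights between the probe and the separation, with weights fixed by the mean profile. When the eddy energy grows fast enough with height, the top of the cone dominates and the quadratic law tested in [4] is recovered. In an intermittent logarithmic range the lower levels dominate the high moments, and the quadratic law fails by a power of the scale ratio. The cone law covers both situations, at every order $p\ge2$ and uniformly in Reynolds number.

The Theorem also bears on the use of the surrogate in [4]. Under its hypotheses, cone sums built from line averages of $(\partial_xu)^2$ and from volume averages of $|\nabla u|^2$ have comparable moments. The law could therefore be tested with a wall-normal rake of single wires.

Only the Proposition is independent of the model. The Theorem and its corollaries concern equation (2) and are not proved for the Navier–Stokes equations. The eddy viscosity, the zero conditional mean of the forcing, and the identification of the model dissipation with the measured one are closure assumptions. The constants have not been evaluated, and the cubic law below the shear scale is not addressed.

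## References

1. A. N. Kolmogorov, J. Fluid Mech. **13**, 82 (1962); A. M. Oboukhov, ibid. **13**, 77 (1962).
2. L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, arXiv:2502.10032.
3. R. Benzi, G. Amati, C. M. Casciola, F. Toschi and R. Piva, Phys. Fluids **11**, 1284 (1999).
4. B. Jacob, A. Olivieri and C. M. Casciola, Phys. Fluids **14**, 481 (2002); arXiv:nlin/0102015.
5. C. M. Casciola, R. Benzi, P. Gualtieri, B. Jacob and R. Piva, Phys. Rev. E **65**, 015301(R) (2002).
6. F. Toschi, E. Lévêque and G. Ruiz-Chavarria, Phys. Rev. Lett. **85**, 1436 (2000).
7. C. M. Casciola, P. Gualtieri, B. Jacob and R. Piva, Phys. Rev. Lett. **95**, 024503 (2005).
8. P. A. Davidson, T. B. Nickels and P.-Å. Krogstad, J. Fluid Mech. **550**, 51 (2006).
9. C. M. de Silva, I. Marusic, J. D. Woodcock and C. Meneveau, J. Fluid Mech. **769**, 654 (2015).
10. A. A. Townsend, *The Structure of Turbulent Shear Flow*, 2nd ed. (Cambridge University Press, 1976).
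11. X. I. A. Yang, I. Marusic and C. Meneveau, Phys. Rev. Fluids **1**, 024402 (2016).
12. H. Mouri, arXiv:1704.04594.
13. Y. Hwang and C. Cossu, J. Fluid Mech. **664**, 51 (2010).
14. P. C. Chatwin, Q. J. R. Meteorol. Soc. **94**, 350 (1968).
15. O. E. Barndorff-Nielsen, M. S. Pakkanen and J. Schmiegel, arXiv:1304.6683.
16. N. Skouloudis and Y. Hwang, Phys. Rev. Fluids **6**, 034602 (2021); S. Pirozzoli, arXiv:2407.14104.
17. C. Fefferman and E. M. Stein, Acta Math. **129**, 137 (1972).
18. J. B. Walsh, *An Introduction to Stochastic Partial Differential Equations*, Lecture Notes in Math. **1180** (Springer, 1986).
19. A. Tempelman, *Ergodic Theorems for Group Actions* (Kluwer, 1992).
20. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory* (Princeton University Press, 1970).
21. C. Marinelli and M. Röckner, Expo. Math. **34**, 1 (2016).
22. Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).
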